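\documentclass[letterpaper]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{thm}

\title{Birational positivity in arbitrary characteristic}
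\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Taji's theorem on subsheaves of $\Omega^q$ to characteristic $p$. Let $X$ be a nonsingular projective $n$-fold with $\kappa(X)\geq 0$ whose Iitaka fibre is not uniruled; $X$ itself may be uniruled. We prove that no line bundle in a tensor power of $\Omega^1_X$ has Kodaira dimension larger than $\kappa(X)$ if $\kappa(X)\geq n-3$, or if $\kappa(X)\geq n-4$ and $p>42$. The corresponding bound for numerical dimensions holds for all $n$ and $p$. Examples show that the condition on the Iitaka fibre, which is automatic in characteristic zero, cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a nonsingular projective variety of dimension $n\geq 1$ over an algebraically closed field $k$ of characteristic $p\geq 0$. In \cite{Ca95} and in the appendix to \cite{Ta14}, Campana measures the positivity of differential forms on $X$ by the birational invariants
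\begin{align*}
\kappa^+(X)&:=\max\bigl\{\kappa(\det\sF)\ \big|\ 0\neq\sF\subseteq\Omega^q_X \text{ coherent},\ q>0\bigr\},\\
\omega(X)&:=\max\bigl\{\kappa(L)\ \big|\ L\subseteq(\Omega^1_X)^{\otimes m}\text{ invertible},\ m>0\bigr\}.
\end{align*}
Exterior powers embed in tensor powers, so $\kappa\leq\kappa^+\leq\omega$. For complex varieties with $\kappa\geq0$, Campana conjectured that the three numbers agree, and deduced this from the existence of good minimal models. Taji showed that good minimal models are needed only in one dimension less, and obtained the following.

\begin{thm}[\protect{Equality over $\mathbb C$, cf.~\cite[Thms.~1.4, 1.5 and \S3]{Ta14}}]\label{taji}
If $k=\mathbb C$ and $\kappa(X)\geq\max\{0,n-4\}$, then $\kappa(X)=\kappa^+(X)=\omega(X)$.
\end{thm}

The recent preprints \cite{OAI26,HJL26} establish abundance and good minimal models in characteristic zero. By Campana's reduction, they remove the restriction on $n$ there. This paper deals with the remaining characteristics. For $p>0$, resolution of singularities and the minimal model program are open beyond dimension three, and the generic semi-positivity theorem on which Theorem~\ref{taji} rests is false.

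In fact the conjecture itself needs a correction. For every $p>0$ there are uniruled varieties with $\kappa=0$ and $\kappa^+=n$ (see the appendix). Let us say that a rational map $Y\dashrightarrow\bP^N$ has \emph{non-uniruled fibres} if, after extending $k$ to an uncountable algebraically closed field, it contracts no rational curve through a very general point of $Y$. Equivalently, the reduced components of its geometric generic fibre are not uniruled. When $\kappa(X)\geq 0$, we say that \emph{the Iitaka fibre of $X$ is not uniruled} if $|\ell K_X|$ defines such a map for $\ell$ sufficiently divisible. This is automatic for $p=0$. For $p>0$ it holds when $X$ is not uniruled, and also for many uniruled varieties, since nothing is required of the base of the Iitaka fibration. The geometric generic fibre may be non-normal or non-reduced.

\begin{thm}\label{equality}
Assume that $\kappa(X)\geq0$ and that the Iitaka fibre of $X$ is not uniruled. Then $\kappa(X)=\kappa^+(X)=\omega(X)$ in each of the following cases.

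(i). $\kappa(X)\geq n-3$, and $p$ is arbitrary.

(ii). $\kappa(X)\geq n-4$, and $p=0$ or $p>42$.
\end{thm}

Case (ii) covers dimension $4$, and dimension $5$ with $\kappa\geq1$. For $p=0$ it is Taji's theorem, so from now on $p>0$. The bounds on the dimension come only from the following conjecture.

\begin{conjecture}[Good minimal models up to dimension $d$]\label{gmm}
Over every algebraically closed field of characteristic $p$, projective varieties of dimension at most $d$ admit projective log resolutions, and every projective klt pair $(V,B)$ with $V$ nonsingular, $\dim V\leq d$ and $K_V+B$ a pseudo-effective $\bQ$-divisor has a good minimal model.
\end{conjecture}

For $d=2$ this is known for all $p$, see \cite{Tan14}. For $d=3$ and $p>42$ it is the combination of resolution \cite{CoP08}, the existence of minimal models \cite{Bi16}, and the abundance theorem in the recent preprint of Bernasconi, Witaszek and Xu \cite[Thm.~1.1]{BWX26}. Thus Theorem~\ref{equality} is the case $d=2,3$ of a general statement.

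\begin{thm}\label{general}
Assume Conjecture~\ref{gmm} up to dimension $d$. If $\kappa(X)\geq\max\{0,n-d-1\}$ and the Iitaka fibre of $X$ is not uniruled, then $\kappa(X)=\kappa^+(X)=\omega(X)$.
\end{thm}

The numerical form of the equality needs no conjecture. Recall from \cite{Na04} that $\kappa_\sigma(D)$ is the largest integer $\nu$ such that $\limsup_{j}h^0(A+jD)/j^\nu>0$ for some divisor $A$, and put $\kappa_\sigma(X)=\kappa_\sigma(K_X)$.

\begin{thm}\label{numerical}
Let $n$ and $p$ be arbitrary. Assume that $\kappa(X)\geq0$ and that the Iitaka fibre of $X$ is not uniruled. For every line bundle $L\subseteq(\Omega^1_X)^{\otimes m}$ there is an integer $a>0$ such that $aK_X-L$ is pseudo-effective, and $\kappa_\sigma(L)\leq\kappa_\sigma(X)$. In particular
$$\kappa(X)\leq\kappa^+(X)\leq\omega(X)\leq\kappa_\sigma(X).$$
\end{thm}

Over $\mathbb C$, the vanishing of $\kappa^+$ controls the fundamental group through $L^2$-methods \cite{Ca95}. In characteristic $p$ we use Hodge--Witt numbers instead.

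\begin{thm}\label{finiteness}
Let $X$ be non-uniruled with $\kappa(X)=0$. Assume that $n\leq3$, or that $n=4$ and $p>42$.

(i). We have $h^0(\Omega^q_X)\leq\binom nq$ for all $q$, and the Albanese morphism of $X$ is surjective and separable.

(ii). If $\chi(\sO_X)>0$, or if $\chi(\sO_X)\neq0$ and $n\leq3$, then the \'etale fundamental group of $X$ is finite, of order at most $2^{n-1}/|\chi(\sO_X)|$.
\end{thm}

We do not prove $\kappa=\kappa^+$ unconditionally in all dimensions. Remark~\ref{open} lists what is left open.

\subsection{Conventions}
The statements are unaffected by extending $k$, so we take $k$ uncountable. We write $\Fr$ for the absolute Frobenius morphism. Since $k$ is perfect, twisting the $k$-structure of a variety by a power of Frobenius changes none of the notions used here, and we do so without mention. An open set is \emph{big} if its complement has codimension at least two.

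\section{Semi-positivity along the fibres and pseudo-effectivity}

On a non-uniruled complex projective manifold, $mK_X-L$ is pseudo-effective for every line bundle $L\subseteq(\Omega^1_X)^{\otimes m}$. This strengthening of Miyaoka's theorem is due to Campana--Peternell and Campana--P\u{a}un \cite{CP11,CP19}. In characteristic $p$, Langer proved substitutes for non-uniruled varieties with trivial canonical class when $p$ is large \cite{La15}, and for non-uniruled surfaces \cite[\S5.2]{La19}. Patakfalvi \cite{Pa20} proved that $K_{X/Y}$ is pseudo-effective for a fibration of nonsingular varieties with integral non-uniruled geometric generic fibre. Our varieties may be uniruled, so we need an estimate that depends only on the rational curves in the fibres of a given map.

\begin{thm}\label{pe}
Let $H$ be a divisor on $X$, and assume that a non-empty linear subsystem of $|H|$ defines a map $\varphi:X\dashrightarrow\bP^N$ with non-uniruled fibres. Then for every line bundle $L\subseteq(\Omega^1_X)^{\otimes m}$ the $\bQ$-divisor
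$$m\,\frac{p+n^2}{p-1}\,(K_X+2nH)-L$$
is pseudo-effective.
\end{thm}

Following Miyaoka and Ekedahl \cite{Mi87,Ek87}, we shall apply bend-and-break to quotients of $X$ by foliations. These quotients are singular, and movable curves need not avoid their singularities. We therefore begin with a deformation estimate, obtained by a form of N\'eron's smoothening process \cite[Ch.~3]{BLR90}.

\begin{lem}\label{deform}
Let $Y$ be a projective variety of dimension $n$, let $C$ be a nonsingular projective curve of genus $g$, and let $f:C\to Y$ be a morphism whose image meets the nonsingular locus. Let $\Delta$ be the divisor on $C$ cut out by the Jacobian ideal $\mathrm{Fitt}_n(\Omega^1_Y)$. For every finite set $B\subset C$ disjoint from $\Delta$,
$$\dim_{[f]}\Hom(C,Y;f|_B)\geq-\deg\bigl(f^*\Omega^1_Y/\mathrm{torsion}\bigr)-n\deg\Delta+n(1-g-|B|).$$
\end{lem}

\begin{proof}
Regard $\Delta$ as a finite subscheme of the graph of $f$. Let $W$ be the blow-up of $C\times Y$ along it, and let $\Gamma\cong C$ be the strict transform of the graph. We claim that $W\to C$ is smooth along $\Gamma$, and that $\Gamma$ has normal bundle $(f^*\Omega^1_Y)^*(-\Delta)$.

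This is clear away from $\Delta$. Let $x$ be a point of multiplicity $j>0$ in $\Delta$, and let $t$ be a uniformizer of $R=\sO_{C,x}$. Embed a neighbourhood of $f(x)$ in $\mathbb A^{n+c}$, with coordinates $y$, and view $f$ as an element of $R^{n+c}$. In the coordinates $z=(y-f)/t^j$, a chart of $W$ is the closure in $\mathbb A^{n+c}_R$ of its generic fibre, and $\Gamma$ is given by $z=0$.

The integer $j$ is the least order along $f$ of a $c\times c$ Jacobian minor of equations of $Y$. Choose equations $h=(h_1,\dots,h_c)$ and a $c\times c$ submatrix $S_0$ of $S=(\partial h/\partial y)(f)$ with $\ord\det S_0=j$. By Cramer's rule, $S_0^{-1}S$ and $t^jS_0^{-1}$ have entries in $R$. Taylor expansion gives
$$t^{-j}S_0^{-1}h(f+t^jz)=S_0^{-1}Sz+t^jS_0^{-1}Q(z),$$
where the entries of $Q$ lie in $(z)^2R[z]$. These $c$ polynomials have coefficients in $R$ and vanish on $W$. Since $S_0^{-1}S$ contains an identity block, they define a scheme that is smooth of relative dimension $n$ along $z=0$. By dimension it agrees with $W$ there. The normal module of $\Gamma$ is $\ker S$ in the coordinates $z$, hence $t^j\ker S=t^j\Hom(f^*\Omega^1_Y,R)$ in the coordinates $y$. This proves the claim.

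The sections of $W\to C$ form an open subscheme of the Hilbert scheme of $W$. Its dimension at $\Gamma$ is at least the Euler characteristic of the normal bundle \cite[I.2.15]{Ko96}. Fixing the value at a point of $B$ imposes $n$ equations. Finally, distinct sections give distinct morphisms $C\to Y$.
\end{proof}

\begin{prop}\label{bend}
Let $Y$ be a normal $\bQ$-factorial projective variety of dimension $n$, and let $H$ be a Cartier divisor on $Y$. If a non-empty linear subsystem of $|H|$ defines a map $\psi$ with non-uniruled fibres, then $K_Y+2nH$ is pseudo-effective.
\end{prop}

\begin{proof}
Let $Y_1$ be the normalized graph of $\psi$, and let $M$ be the pull-back of the hyperplane class to $Y_1$. Choose a projective birational morphism $\nu:Y_2\to Y_1$, with $Y_2$ normal, which is an isomorphism over the nonsingular locus and has the following two properties. The Jacobian ideal of $Y_1$ generates an invertible ideal $\sO(-E)$, and $\nu^*\Omega^1_{Y_1}/\mathrm{torsion}$ is locally free. Let $\widehat K$ be the determinant of the latter sheaf.

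The push-forward of $D=\widehat K+nE+2n\nu^*M$ to $Y$ is $K_Y+2nH$ minus an effective divisor. So it suffices to show that $D$ is pseudo-effective. The duality theorem of \cite{BDPP} holds for projective varieties in every characteristic (\cite[Thm.~2.22]{FL17}, \cite[Thm.~1.4]{Da20}). Hence, if $D$ is not pseudo-effective, there is a curve $C\to Y_2$ through a very general point with $D\cdot C<0$. We take $C$ nonsingular, of genus $g$. Then
$$\delta:=-(\widehat K+nE)\cdot C>2n\,M\cdot C\geq0.$$

Let $f_e$ be the map $C\to Y_1$ composed with $\Fr^e$, and put $b_e=\lfloor(p^e\delta-1)/n\rfloor+1-g$. For $e\gg0$ we have $b_e>2p^eM\cdot C$. Choose a set $B$ of $b_e$ points of $C$ with very general images. Lemma~\ref{deform} gives $\dim_{[f_e]}\Hom(C,Y_1;f_e|_B)\geq1$. The bend-and-break lemma of Miyaoka and Mori is valid on any projective variety (\cite{MM86}, \cite[Prop.~3.5]{De01}). For each ample $\bQ$-divisor $A$ on $Y_1$, it yields a rational curve $C'$ meeting $f_e(B)$ with $A\cdot C'\leq2p^eA\cdot C/b_e$. Taking for $A$ the sum of $M$ and a small ample divisor, we get $M\cdot C'<1$, so $M\cdot C'=0$. Thus $\psi$ contracts a rational curve through a very general point, which is a contradiction.
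\end{proof}

Next we fix a class $\alpha\in N_1(X)_{\bQ}$ that is non-negative on effective divisors, and put $\deg\sE=c_1(\sE)\cdot\alpha$ and $\mu(\sE)=\deg\sE/\rk\sE$. A torsion free sheaf embeds in a sum of copies of a line bundle, so the degrees of its subsheaves are bounded above. They also form a discrete set. Harder--Narasimhan filtrations therefore exist, by the usual argument. A sheaf is \emph{strongly semistable} if all its Frobenius pull-backs are semistable. Tensor products are taken modulo torsion.

For complete intersection classes, the next lemma is due to Langer \cite[Thm.~2.7]{La04} and Ramanan--Ramanathan \cite{RR84}. We go through their arguments to show that they apply to $\alpha$.

\begin{lem}\label{strong}
(i). If $\sE$ is torsion free, the Harder--Narasimhan factors of $\Fr^{e*}\sE$ are strongly semistable for $e\gg0$.

(ii). If $\sE$ and $\sF$ are strongly semistable, then so is $\sE\otimes\sF$.
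\end{lem}

\begin{proof}
(i). Choose a divisor $A$ such that $\sE$ and $\Omega^1_X$ embed in sums of copies of $\sO(A)$. Let $P_e$ be $p^{-e}$ times the Harder--Narasimhan polygon of $\Fr^{e*}\sE$, seen as a concave function on $[0,\rk\sE]$. We have $P_e(r)\leq P_{e+1}(r)\leq r\deg A$, so the $P_e$ converge to a concave polygon $P_\infty$ with integral break points.

Let $r$ be one of these. For $e\gg0$, the filtration of $\Fr^{e*}\sE$ has a term $\sF$ of rank $r$, and the drop in slope at $\sF$ exceeds $\deg A$. The linear map $\sF\to(\Fr^{e*}\sE/\sF)\otimes\Omega^1_X$ induced by the canonical connection must then vanish. By Cartier descent, $\sF$ comes from a subsheaf of $\Fr^{(e-1)*}\sE$, so $P_{e-1}(r)=P_e(r)$. Thus $P_e$ eventually agrees with $P_\infty$ at every break point of $P_\infty$, and by concavity everywhere. This is the assertion.

(ii). Let $r,s$ be the ranks of $\sE,\sF$. It suffices to show that $\mu(\sW)\leq\mu(\sE)+\mu(\sF)$ for every subsheaf $\sW\subseteq\sE\otimes\sF$ of rank $w>0$. We may pull back by Frobenius and restrict to big open sets. At the generic point, $\det\sW$ is spanned by a vector $v\in\bigwedge^w(\sE\otimes\sF)$, a representation of $\mathrm{SL}_r\times\mathrm{SL}_s$.

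Suppose that $v$ is unstable. Kempf's optimal one-parameter subgroup \cite{Ke78} can be chosen over the perfect closure of $k(X)$, hence over $k(X)$ after a Frobenius pull-back. It defines increasing flags of subbundles $\sE_\bullet,\sF_\bullet$, with weights $a_1>a_2>\cdots$ and $b_1>b_2>\cdots$ such that $\sum a_i\rk\gr_i\sE=\sum b_j\rk\gr_j\sF=0$. By \cite[Prop.~1.12]{RR84}, the leading term of $v$ is semistable for the Levi subgroup, once the linearization is twisted by the character dual to the one-parameter subgroup. That is, a homogeneous semi-invariant over $k$, of some degree $u>0$, defines a non-zero map
$$(\det\sW)^{u}\longrightarrow\bigotimes_i(\det\gr_i\sE)^{uw/r+\gamma a_i}\otimes\bigotimes_j(\det\gr_j\sF)^{uw/s+\gamma b_j},\qquad\gamma>0.$$
If $v$ is semistable, an invariant polynomial gives the same map with trivial flags. Since $\sE$ is semistable,
$$\sum_ia_i\deg\gr_i\sE=\sum_i(a_i-a_{i+1})\bigl(\deg\sE_i-\mu(\sE)\rk\sE_i\bigr)\leq0,$$
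and similarly for $\sF$. As $\alpha$ is non-negative on effective divisors, taking degrees gives $u\deg\sW\leq uw(\mu(\sE)+\mu(\sF))$.
\end{proof}

Write $\widehat\mu_{\max}(\sE)$ and $\widehat\mu_{\min}(\sE)$ for $p^{-e}$ times the largest and smallest Harder--Narasimhan slopes of $\Fr^{e*}\sE$, where $e\gg0$. By Lemma~\ref{strong}, both are well defined and additive on tensor products. A map $\sE\to\sF$ of torsion free sheaves vanishes if $\widehat\mu_{\min}(\sE)>\widehat\mu_{\max}(\sF)$.

\begin{proof}[Proof of Theorem~\ref{pe}]
Put $P=K_X+2nH$ and $\theta=\deg P/(p-1)$. By Proposition~\ref{bend}, $\theta\geq0$. We shall prove that
\begin{equation}\label{goal}
\widehat\mu_{\max}(\Omega^1_X)\leq(p+n^2)\,\theta.
\end{equation}
This gives $\deg L\leq m(p+n^2)\theta$. The classes $\alpha$ are dense in the dual of the pseudo-effective cone, so the theorem follows.

\emph{Step 1: foliations.} By a foliation we mean a saturated subsheaf $\sG\subseteq\sT_X$ closed under Lie brackets and $p$-th powers. It determines a factorization $X\xrightarrow{\pi}Y\xrightarrow{\rho}X$ of $\Fr$, with $Y=X/\sG$ normal and projective, and $\pi^*K_Y=K_X-(p-1)c_1(\sG)$; see \cite{Ek87}. The variety $Y$ is $\bQ$-factorial because $\pi$ is finite and $X$ is nonsingular. The map $\varphi\circ\rho$ has non-uniruled fibres because $\rho$ is finite and surjective. By Proposition~\ref{bend}, the class
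$$\pi^*(K_Y+2n\rho^*H)=pP+(p-1)c_1(\sT_X/\sG)$$
is pseudo-effective. Therefore
\begin{equation}\label{fol}
-\deg(\sT_X/\sG)\leq p\,\theta\quad\text{for every foliation }\sG.
\end{equation}

Now take $e$ as in Lemma~\ref{strong}(i) for $\sT_X$. Let $0=\sF_0\subset\dots\subset\sF_s=\Fr^{e*}\sT_X$ be the Harder--Narasimhan filtration, with factors of ranks $r_i$ and slopes $p^e\mu_i$. We say that $\sF_i$ \emph{descends} if it is the pull-back of a subsheaf of $\sT_X$.

\emph{Step 2: if $\sF_i$ does not descend, then $\mu_i-\mu_{i+1}\leq\theta$.} Let $j\geq1$ be the least integer such that $\sF_i$ is the pull-back of a subsheaf $\sF$ of $\sE=\Fr^{j*}\sT_X$. By Cartier descent, the canonical connection $\nabla$ of $\sE$ does not preserve $\sF$. So the second fundamental form
$$\sigma:\sT_X\longrightarrow\mathscr{H}om(\sF,\sE/\sF),\qquad v\longmapsto\nabla_v \bmod\sF,$$
is non-zero. (This map is a standard tool; see \cite{La04} and, for nef curve classes, \cite[\S3]{JLR26}.) Its kernel $\sG$ is saturated. It is a foliation because $\nabla_{[u,v]}=[\nabla_u,\nabla_v]$ and $\nabla_{v^p}=(\nabla_v)^p$. The target of $\sigma$ has $\widehat\mu_{\max}=-p^j(\mu_i-\mu_{i+1})$. Hence $-\deg(\sT_X/\sG)\geq p(\mu_i-\mu_{i+1})$, and we apply \eqref{fol}.

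\emph{Step 3: if $\sF_i=\Fr^{e*}\sG$ and $\mu_i>0$, then $\sG$ is a foliation.} We may assume $i<s$. The sheaf $\sG$ is saturated, $\widehat\mu_{\min}(\sG)=\mu_i$, and $\widehat\mu_{\max}(\sT_X/\sG)=\mu_{i+1}$. The bracket induces a linear map $\sG\otimes\sG\to\sT_X/\sG$, which vanishes since $2\mu_i>\mu_{i+1}$. The $p$-th power then induces a linear map $\Fr^*\sG\to\sT_X/\sG$, which vanishes since $p\mu_i>\mu_{i+1}$.

\emph{Step 4: conclusion.} We have $\widehat\mu_{\max}(\Omega^1_X)=-\mu_s$, so we may assume that $\mu_s<0$. Let $t<s$ be the number of positive $\mu_i$. Let $j\in\{0,\dots,t\}$ be the largest index for which $\sF_j$ descends, say to $\sG$. By Step 3, $\sG$ is a foliation, possibly zero. For $j<i\leq t$, Step 2 gives $\mu_i\leq\mu_i-\mu_{t+1}\leq n\theta$. Using \eqref{fol} again,
$$-\mu_s\leq-\sum_{i>t}r_i\mu_i=-\deg(\sT_X/\sG)+\sum_{j<i\leq t}r_i\mu_i\leq p\theta+n^2\theta.$$
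This is \eqref{goal}.
\end{proof}

To pass from pseudo-effectivity to sections we use a result of Musta\c{t}\u{a}.

\begin{lem}[\protect{cf.~\cite[Thm.~4.1]{Mu13}}]\label{uniform}
There is a divisor $A_0$ on $X$ such that $H^0(X,A_0+D)\neq0$ for every pseudo-effective Cartier divisor $D$.
\end{lem}

Indeed, let $A$ be very ample and put $A_0=K_X+(n+2)A$. By the cited theorem, $\sO_X(A_0+D)$ twisted by the asymptotic test ideal of the big divisor $D+A$ is globally generated, and this ideal is non-zero.

\begin{proof}[Proof of Theorem~\ref{numerical}]
Theorem~\ref{pe} with $H=\ell K_X$ shows that $aK_X-L$ is pseudo-effective for $a\gg0$. By Lemma~\ref{uniform}, $h^0(A+jL)\leq h^0(A+A_0+jaK_X)$ for all $A$ and all $j>0$. Hence $\kappa(L)\leq\kappa_\sigma(L)\leq\kappa_\sigma(X)$.
\end{proof}

\section{The refined Kodaira dimension in characteristic $p$}

As in \cite{Ta14}, which builds on \cite{Cs06}, we study the Iitaka fibration of $K_X+L$. Taji then passes to a relative minimal model of $X$. No such model is available here, so we run the minimal model program only on a resolution of the geometric generic fibre, and return to $X$ by counting sections. The first lemma treats the fibre.

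\begin{lem}\label{fibre}
Assume Conjecture~\ref{gmm} up to dimension $d$. Let $S$ be a normal projective variety of dimension at most $d$ over a field $k'\supseteq k$, with $H^0(S,\sO_S)=k'$. Assume that $(S\otimes\overline{k'})_{\mathrm{red}}$ is not uniruled. Let $B$ be an effective Cartier divisor on $S$ such that $\kappa(B)=0$ and $B-K_S$ is $\bQ$-linearly equivalent to an effective $\bQ$-divisor. Then $h^0(S,A+jB)$ is bounded in $j$ for every Cartier divisor $A$.
\end{lem}

\begin{proof}
We may assume $\dim S>0$. Let $W$ be the normalization of $(S\otimes\overline{k'})_{\mathrm{red}}$, with its morphism $g:W\to S$. Let $V\to W$ be a log resolution of $(W,g^*B)$, and denote pull-backs to $V$ by a subscript. There is a finite extension $k_1/k'$ such that $W=W_1\otimes_{k_1}\overline{k'}$, with $W_1\to S$ finite and surjective. Hence $\kappa(B_V)=0$ and
$$h^0(S,A+jB)\leq[k_1:k']\;h^0(V,A_V+jB_V).$$

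By Tanaka's theorem (\cite[Thm.~4.2]{Tan18}, see also \cite[Thm.~1.1]{JW21}), $g^*K_S-K_W$ is linearly equivalent to an effective divisor. So a multiple of $g^*B-K_W$ has a section. Choose a rational $\varepsilon>0$ such that $(V,\varepsilon B_V)$ is klt. Pushing sections forward to $W$, we find that $\kappa(K_V+\varepsilon B_V)\leq\kappa(g^*B)=0$.

Since $V$ is not uniruled, $K_V$ is pseudo-effective by Proposition~\ref{bend} with $H=0$. Conjecture~\ref{gmm} gives $\kappa(V)\geq0$, as well as a good minimal model $\phi:V\dashrightarrow V'$ of $(V,\varepsilon B_V)$. On this model $K_{V'}+\varepsilon\phi_*B_V\sim_\bQ0$. A multiple of $K_{V'}$ has a section, so $\phi_*B_V=0$. It follows that $h^0(V,A_V+jB_V)\leq h^0(V',\phi_*A_V)$ for all $j$.
\end{proof}

The second lemma replaces the relative minimal model. Results of this kind in characteristic zero go back to Nakayama \cite[Ch.~V]{Na04}. The proof below needs no resolution of singularities.

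\begin{lem}\label{descent}
Let $f:Y\to Z$ be an equidimensional morphism of normal projective varieties with $f_*\sO_Y=\sO_Z$, and let $S$ be its generic fibre. Let $D$ be an effective Cartier divisor on $Y$. Assume that

(a) $h^0(S,(A+jD)|_S)$ is bounded in $j$ for every Cartier divisor $A$ on $Y$;

(b) there are an ample Cartier divisor $N$ on $Z$ and a Cartier divisor $A_1$ on $Y$ such that $H^0(Y,A_1+j(D-f^*N))\neq0$ for all $j>0$.

\noindent Then $\kappa(D)=\kappa_\sigma(D)=\dim Z$.
\end{lem}

\begin{proof}
For a prime divisor $P\subset Z$, put
$$g_P=\min_\Gamma\frac{\mult_\Gamma D}{\mult_\Gamma f^*P},$$
where $\Gamma$ runs over the prime divisors of $Y$ with image $P$. Let $\Gamma_P$ attain the minimum, and put $G=\sum g_PP$. Every prime divisor of $Y$ maps onto $Z$ or onto some $P$. Hence $H^0(Z,\lfloor jG\rfloor)\subseteq H^0(Y,jD)$.

\begin{claim}\label{claim}
Let $A$ and $Q$ be Cartier divisors on $Y$ and $Z$ respectively. There are an integer $r$ and a Weil divisor $A'$ on $Z$ such that, for all $j>0$, there is an injection
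$$H^0\bigl(Y,A+j(D+f^*Q)\bigr)\hookrightarrow H^0\bigl(Z,A'+\lfloor jG\rfloor+jQ\bigr)^{\oplus r}.$$
\end{claim}

Granting the claim, take first $Q=0$. This gives $h^0(A+jD)=O(j^{\dim Z})$, so $\kappa_\sigma(D)\leq\dim Z$. Next take $A=A_1$ and $Q=-N$. By (b), $\lfloor jG\rfloor-(jN-A')$ has a section for all $j>0$. For $j\gg0$ the system $|jN-A'|$ defines a birational map, hence so does $|\lfloor jG\rfloor|$. Thus $\kappa(D)\geq\dim Z$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim}]
We view sections as rational functions. By (a), the increasing union $V$ of the spaces $H^0(S,(A+jD)|_S)$ is finite dimensional over $k(Z)$, and it is attained for some $j=j_0$. Choose a basis $v_1,\dots,v_r$ of $V$. A section $s$ of $A+j(D+f^*Q)$ lies in $V$, so $s=\sum u_iv_i$ with $u_i\in k(Z)$. We have to bound the poles of the $u_i$.

Let $U\subseteq Z$ be a dense open set over which the $v_i$ form a basis of $f_*\sO_Y(A+j_0D)$. Shrink it so that it misses the support of $Q$ and the images of the vertical components of $A$ and $D$. Then $s$ is a section of $A+j_0D$ over $f^{-1}(U)$, so the $u_i$ are regular on $U$.

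Let $P$ be one of the finitely many prime divisors in $Z\setminus U$, and put $e_P=\mult_{\Gamma_P}f^*P$. Let $R$ be the completion of $\sO_{Z,P}$, with fraction field $F$. The scheme $Y\times_Z\Spec R$ is normal by excellence. It is connected, since its ring of global functions is $R$. So it is integral, and its function field contains $V\otimes_{k(Z)}F$. Completion does not change the closed fibre, so $\ord_{\Gamma_P}$ extends to a valuation of this function field. Thus $e_P^{-1}\ord_{\Gamma_P}$ defines a norm on the finite dimensional space $V\otimes F$ over the complete field $F$.

All such norms are equivalent. Hence there is a constant $c_P$, independent of $s$ and $j$, such that
$$\min_i\ord_P(u_i)\geq\frac{\ord_{\Gamma_P}(s)}{e_P}-c_P\geq-j(g_P+\mult_PQ)-\frac{\mult_{\Gamma_P}A}{e_P}-c_P.$$
For a suitable $A'$ supported outside $U$, the map $s\mapsto(u_1,\dots,u_r)$ is therefore the required injection.
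\end{proof}

Theorem~\ref{general} will follow from the next proposition, which also shows that $K_X$ is abundant once $\omega(X)$ is large.

\begin{prop}\label{proposition}
Assume Conjecture~\ref{gmm} up to dimension $d$. Suppose that $\kappa(X)\geq0$ and that the Iitaka fibre of $X$ is not uniruled. If $\omega(X)\geq n-d$, then $\kappa(X)=\omega(X)=\kappa_\sigma(X)$.
\end{prop}

\begin{proof}
Choose $L\subseteq(\Omega^1_X)^{\otimes m}$ with $\kappa(L)=\omega(X)\geq0$. The line bundle $K_X+L$ embeds in $(\Omega^1_X)^{\otimes(m+n)}$ and $\kappa(X)\geq0$, so $\kappa(K_X+L)=\omega(X)$. Put $M=\ell(K_X+L)$. We take $\ell$ so divisible that $|\ell L|\neq\emptyset$, that $|\ell K_X|$ defines a map with non-uniruled fibres, and that the image $Z_0$ of the map defined by $|M|$ has dimension $\kappa(M)$.

Stein factorization, flattening \cite{Ray72} and normalization give normal projective varieties $Y$ and $Z$, a birational morphism $\beta:Y\to X$, an equidimensional morphism $f:Y\to Z$ with $f_*\sO_Y=\sO_Z$, and a generically finite morphism $Z\to Z_0$, which together resolve the map $X\dashrightarrow Z_0$. The pull-back $N_0$ of the hyperplane class to $Z$ is big, and $\beta^*M-f^*N_0$ has a section.

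The generic fibre $S$ of $f$ has dimension $n-\omega(X)\leq d$. Since $|\ell L|\neq\emptyset$, the map defined by $|\ell K_X|$ factors rationally through $f$. Hence $f$ contracts no rational curve through a very general point, and the reduced geometric generic fibre of $f$ is not uniruled.

As $X$ is nonsingular, there is an effective $\beta$-exceptional Cartier divisor $E$ with $K_Y\leq\beta^*K_X+E$. One may take a large multiple of $\beta^*\beta_*A-A$, with $A$ ample. Choose $D_0\in|\ell K_X|$ and put $B=\beta^*D_0+\ell E$. Then $B-K_Y$ is $\bQ$-linearly equivalent to an effective $\bQ$-divisor, and $K_S\sim K_Y|_S$.

We claim that $\kappa(B|_S)=0$. Otherwise there are $j>0$ and a function $u\in k(X)\setminus k(Z)$ whose poles on $S$ are bounded by $jB$. Since $N_0$ is big, the vertical poles of $u$ are bounded by the pull-back of a member of $|tN_0|$, for some $t>0$. Pushing forward to $X$, we see that $u$ is a ratio of two sections of $j\ell K_X+tM$, hence of $(j+t)M$. But $u$ is transcendental over $k(Z)$. This contradicts $\dim Z=\kappa(M)$.

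Lemma~\ref{fibre} now applies to $B|_S$. It shows that every positive multiple $D$ of $\beta^*D_0$ satisfies condition (a) of Lemma~\ref{descent}.

For condition (b), Theorem~\ref{numerical} gives $a>0$ such that $aD_0-M$ is pseudo-effective. Choose an ample divisor $N$ on $Z$ and $b>0$ such that $bN_0-N$ has a section, and put $D=ab\,\beta^*D_0$. Then
$$D-f^*N=b\,\beta^*(aD_0-M)+b(\beta^*M-f^*N_0)+f^*(bN_0-N),$$
and the last two terms have sections. By Lemma~\ref{uniform}, condition (b) holds with $A_1=\beta^*A_0$. Lemma~\ref{descent} gives $\kappa(D)=\kappa_\sigma(D)=\dim Z=\omega(X)$. Since $\kappa(D)=\kappa(X)\leq\kappa_\sigma(X)\leq\kappa_\sigma(D)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
If $\omega(X)>\kappa(X)$, then $\omega(X)\geq n-d$, and Proposition~\ref{proposition} gives a contradiction. So $\omega(X)=\kappa(X)$, and $\kappa^+(X)$ lies between the two.
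\end{proof}

For Theorem~\ref{finiteness} we need the Hodge--Witt numbers $h^{i,j}_W$ of a nonsingular projective variety. By results of Crew and Ekedahl (\cite{Cr85}, \cite[IV.3, VI.3]{Ek86}), they satisfy
$$h^{0,j}_W\geq0,\qquad h^{i,j}_W\leq h^j(\Omega^i_X),\qquad\sum_j(-1)^jh^{0,j}_W=\chi(\sO_X),$$
and $h^{i,j}_W=h^{j,i}_W$ whenever $i+j\leq2$ or $n\leq3$.

\begin{proof}[Proof of Theorem~\ref{finiteness}]
(i). By Theorem~\ref{equality}, $\kappa^+(X)=0$. Let $\sF\subseteq\Omega^q_X$ be generated by the global $q$-forms, and choose global forms $s_1,\dots,s_r$ that are generically a basis of $\sF$. By Cramer's rule, the coefficients of any global $q$-form in this basis are ratios of sections of $\det\sF$, so they are constant. Thus $H^0(\Omega^q_X)\otimes\sO_X\to\Omega^q_X$ is injective, and $h^0(\Omega^q_X)\leq\binom nq$.

Let $a:X\to\mathrm{Alb}(X)$ be the Albanese morphism. By Igusa \cite{Ig55}, $a^*$ is injective on global $1$-forms. Hence $a^*\Omega^1_{\mathrm{Alb}(X)}\to\Omega^1_X$ is injective, and $a$ is generically smooth.

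(ii). If $n\leq3$, then $0\leq h_W^{0,j}=h_W^{j,0}\leq\binom nj$, so $|\chi(\sO_X)|\leq2^{n-1}$. If $n=4$, then
$$\chi(\sO_X)\leq h_W^{0,0}+h_W^{2,0}+h_W^{0,4}\leq1+h^0(\Omega^2_X)+h^0(K_X)\leq8.$$
A connected finite \'etale cover $X'\to X$ of degree $\delta$ is again non-uniruled with $\kappa(X')=0$. So the same bounds apply to $\chi(\sO_{X'})=\delta\,\chi(\sO_X)$, and this bounds $\delta$.
\end{proof}

\begin{rem}
If $X\dashrightarrow Y$ is a separable dominant map to a nonsingular projective variety, then $\kappa(Y)\leq\kappa^+(X)$ whenever $\dim Y>0$. In the situation of Theorem~\ref{equality} we get $\kappa(Y)\leq\kappa(X)$, with no assumption on the singularities of the fibres.
\end{rem}

\begin{rem}\label{open}
Outside the range of Theorem~\ref{equality}, the equality $\kappa=\kappa^+$ remains in general conditional on Conjecture~\ref{gmm}. The preprint \cite{BWX26} is used only where $p>42$ is assumed, and any improvement of that bound in Conjecture~\ref{gmm} for $d=3$ carries over to our results. A proof of threefold abundance for $p>3$ has been announced by OpenAI, as reported in \cite{BWX26}. Our proof of Theorem~\ref{finiteness}(ii) does not cover fourfolds with $\chi(\sO_X)<0$. Finally, we do not know whether the condition on the Iitaka fibre becomes superfluous when $p$ is large compared with $n$.
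\end{rem}

\section{Appendix: Uniruled Iitaka fibres}

The first example shows that the condition on the Iitaka fibre cannot be dropped from Theorem~\ref{numerical} in any positive characteristic. The second shows that it cannot be dropped from either part of Theorem~\ref{equality}. Both use Koll\'ar's forms on inseparable cyclic covers. For related phenomena on surfaces, see \cite{GLX26}.

\begin{example}[\protect{cf.~\cite[V.5]{Ko96}}]
Choose $d$ such that $n=(p-1)d-1\geq3$, with $n$ even if $p=2$. Let $Y\to\bP^n$ be the cover $z^p=s$, where $s$ is a general form of degree $pd$. Then $K_Y\sim0$. Koll\'ar shows that $Y$ is resolved by repeatedly blowing up isolated double points, and that on the resolution $X$ the sheaf $\Omega_X^{n-1}$ contains the pull-back of $\sO(pd-n-1)=\sO(d)$. These blow-ups have non-negative discrepancies. So $\kappa(X)=\kappa_\sigma(X)=0$, while $\kappa^+(X)=n$.
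\end{example}

\begin{example}
Let $p=43$, and let $U\subset\mathbb A^4$ be the threefold
$$z^{43}=f(x_1,x_2,x_3):=x_1^2+(x_2^3+x_2)+(x_3^7+x_3).$$
Its singular points are the finitely many points where the partial derivatives $f_1,f_2,f_3$ of $f$ vanish. Give $z,x_3,x_2,x_1$ the weights $42,258,602,903$. The closure $\overline U$ of $U$ in $\bP(1,42,258,602,903)$ is a well-formed hypersurface, quasi-smooth at infinity, whose degree $1806$ is the sum of the weights. So $\overline U$ is normal and $K_{\overline U}\sim0$. A resolution $X\to\overline U$ therefore has $\kappa(X)\leq0$.

Since $df=0$ on $U$, the non-zero form
$$\eta=\frac{dx_2\wedge dx_3}{f_1}=\frac{dx_3\wedge dx_1}{f_2}=\frac{dx_1\wedge dx_2}{f_3}$$
is regular on the nonsingular locus of $U$. We claim that $\eta$, $z\eta$ and $\eta\wedge dz$ are regular on $X$. Let $v$ be the valuation of a prime divisor on $X$. A wedge product of forms $d\log u$ has at most a simple pole along this divisor, so it becomes regular there after multiplication by a function with $v>0$.

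Suppose first that $v$ is centred at a singular point of $U$. Translate the $x_i$ to coordinates $u_i$ vanishing at that point, so that each $f_i/u_i$ is a unit. Choose $j$ with $v(u_j)$ minimal. Then $\eta=\pm\frac{u_1u_2u_3}{u_jf_j}\bigwedge_{i\neq j}d\log u_i$, and the coefficient has $v>0$. As $v(z)\geq0$, all three forms are regular.

Suppose next that $v$ is centred at infinity. Put $(a_1,a_2,a_3)=(2,3,7)$, and let the minimum $-N<0$ of the numbers $a_iv(x_i)$ be attained at $i=j$. Then $v(x_jf_j)=-N$ and $v(z)\geq-N/43$. We have $\eta=\pm h\bigwedge_{i\neq j}d\log x_i$ with $h=x_1x_2x_3/(x_jf_j)$, and
$$v(h)\geq N\Bigl(1-\frac12-\frac13-\frac17\Bigr)=\frac N{42}>0,\qquad v(zh)\geq\frac N{42}-\frac N{43}>0.$$
Since $\eta\wedge dz=z\eta\wedge d\log z$, the claim follows.

The form $\eta\wedge dz$ is non-zero, so $\kappa(X)=0$. The forms $\eta$ and $z\eta$ are independent sections of a rank one subsheaf of $\Omega^2_X$, so $\kappa^+(X)\geq1$. The same holds for the product of $X$ with an elliptic curve, which is a fourfold.
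\end{example}

\end{document}
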